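\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\newcommand{\acat}{\EuScript{A}}
\newcommand{\ccat}{\EuScript{C}}
\newcommand{\dcat}{\EuScript{D}}
\newcommand{\mcat}{\EuScript{M}}
\newcommand{\vcat}{\EuScript{V}}
\newcommand{\Mat}{\EuScript{M}at}
\newcommand{\Mod}{\EuScript{M}od}
\newcommand{\spectra}{\EuScript{S}p}
\newcommand{\ComodE}{\EuScript{C}omod_{E_{*}E}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

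\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.7\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries\centering}}
\makeatother

\calclayout

\begin{document}

\title{A short proof of chromatic algebraicity at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $p$-local Landweber exact homology theory of height $n$. We give a short proof that $E$-local spectra and differential $E_{*}E$-comodules have equivalent homotopy $k$-categories when $2p-2 \geq n^{2}+n+k$, a theorem of Pstr\k{a}gowski and Patchkoria--Pstr\k{a}gowski. The argument rests on a triangle inequality and the five lemma, and needs neither synthetic spectra nor obstruction theory.
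\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two things happen to $E$-local homotopy theory when the height $n$ is fixed and the prime $p$ grows. The homological dimension of the category of $E_{*}E$-comodules becomes finite and stays at $n^{2}+n$, while the gaps in the grading of Johnson--Wilson theory, which is concentrated in degrees divisible by $2p-2$, get longer and longer. Once the gaps exceed the dimension, one expects comodules to determine the homotopy category.

Bousfield confirmed this at height one \cite{Bou85}. Franke proposed an algebraic model at all heights \cite{Fra96}, but his argument had a gap, found by Patchkoria \cite{Pat12}. After Barthel, Schlank and Stapleton had proved an asymptotic statement \cite{BSS20}, Pstr\k{a}gowski obtained an equivalence at every prime $p > n^{2}+n+1$ \cite{Pst21}. Patchkoria and Pstr\k{a}gowski then proved Franke's conjecture in general, with the bound he predicted \cite{PP21}, and Barkan constructed symmetric monoidal equivalences in a smaller range \cite{Bar23}.

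Each of the last three papers builds a deformation of the $E$-local category and develops or applies Goerss--Hopkins theory inside it. In this note, we show that for the equivalence of homotopy categories both steps can be dispensed with.

\subsection{Statement of results}

Let $E$ be a $p$-local multiplicative Landweber exact homology theory of height $n$. We write $\spectra_{E}$ for the $\infty$-category of $E$-local spectra, and $\dcat(E_{*}E)$ for the $\infty$-category obtained from differential $E_{*}E$-comodules by inverting quasi-isomorphisms.

\begin{thm}[\ref{thm:main}]
\label{thm:intro_main}
If $k \geq 1$ and $2p-2 \geq n^{2}+n+k$, then there is an equivalence of homotopy $k$-categories $h_{k}\spectra_{E} \simeq h_{k}\dcat(E_{*}E)$.
\end{thm}

The hypothesis holds when $p > n^{2}+n+1+\frac{k}{2}$, and for $k = 1$ when $p > n^{2}+n+1$. Thus, \textbf{Theorem \ref{thm:intro_main}} contains the main theorem of \cite{Pst21}. The range is that of \cite{PP21}, and as in that paper we deduce the result from a general comparison.

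\begin{thm}[\ref{thm:comparison}]
\label{thm:intro_comparison}
Let $\acat$ be an abelian category with enough injectives and a shift functor, which is split of order $q$ and has injective dimension at most $d < q$. If stable $\infty$-categories $\ccat$ and $\dcat$ both carry a conservative, adapted homology theory with values in $\acat$, then $h_{q-d}\ccat \simeq h_{q-d}\dcat$.
\end{thm}

The terminology is recalled in \S\ref{section:homology}. Both statements are known, and only the proof is offered as new. It does not depend on any result of \cite{Pst21}, \cite{PP21} or \cite{Bar23}. We do not discuss triangulated or monoidal structures.

\subsection{Overview of the approach}

Call an injective of $\acat$ pure if it lies in one of the $q$ factors of the splitting. The lifts to $\ccat$ of the pure injectives have an endomorphism ring spectrum, with several objects. We discard its homotopy outside degrees $0, \ldots, q-1$ and call the result $R$. Doing the same to the spectra of maps from an object $X$ into these lifts gives an $R$-module $TX$. The proof then has three steps:

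\begin{enumerate}
\item The ring $R$ does not depend on $\ccat$. Each of its entries is an Eilenberg--MacLane spectrum, and their degrees satisfy the triangle inequality. This forces all the spaces in which higher coherences could live to be discrete.
\item The functor $T$ is fully faithful on homotopy $(q-d)$-categories. For maps into an injective this is the Yoneda lemma, and by the five lemma each further term of an injective resolution costs one degree.
\item The image of $T$ does not depend on $\ccat$, as it is built from free modules by taking cofibres of maps which are injective on $\pi_{0}$.
\end{enumerate}

These steps occupy \S\ref{section:ring} and \S\ref{section:yoneda}. They replace the derived $\infty$-category of a homology theory, the Goerss--Hopkins tower, the Bousfield adjunction, its monadicity and the identification of its monad, which are the stages of the proof in \cite{PP21}. The remaining sections check that the chromatic example satisfies the hypotheses, which is well known.

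Several of the ideas are borrowed. The decomposition into pure pieces goes back to Bousfield \cite{Bou85}. Lifts of injectives were used by Franke \cite{Fra96} and Devinatz \cite{Dev97}, and both our axioms and the focus on pure injectives follow \cite{PP21}, the closest earlier work. The plan of mapping both $\infty$-categories to a common truncated one is from \cite{Pst21}, and $TX$ is a contravariant analogue of the potential stages considered there. Modules over an endomorphism ring with several objects are familiar from Schwede and Shipley \cite{SS03}. Step (1) is an instance of the principle that purity for a cyclic grading implies formality in a range, as in the work of Cirici and Horel \cite{CH22}; Barkan's use of the diagonal $t$-structure \cite{Bar23} is in the same spirit.

\subsection{Notation and conventions}

We work with $\infty$-categories as in \cite{HTT} and \cite{HA}. In a stable $\infty$-category, $\map(X, Y)$ is the mapping spectrum, $\Map(X, Y)$ the mapping space and $[X, Y]$ its group of components. The homotopy $k$-category $h_{k}\ccat$ is formed by replacing each mapping space with its $(k-1)$-truncation.

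In \S\ref{section:ring} and \S\ref{section:yoneda} we pass to a universe in which the given categories are small, and $\spectra$ denotes spectra in that universe. The ideals $I_{j} = (v_{0}, \ldots, v_{j-1})$ are the usual ones, with $v_{0} = p$, and $E$ has height $n$ if $E_{*}/I_{n} \neq 0$ and $E_{*}/I_{n+1} = 0$.

\section{Adapted homology theories}
\label{section:homology}

In this section we fix the setting and verify that it covers the two chromatic examples.

\begin{assumption}
\label{assumption:split}
Throughout, $\acat$ is an abelian category with enough injectives and an autoequivalence $[1]$. It is \emph{split of order $q$}: we are given an integer $q \geq 1$ and a decomposition $\acat \simeq \prod_{\varphi \in \mathbb{Z}/q} \acat^{\varphi}$ such that $\acat^{\varphi}[1] \subseteq \acat^{\varphi+1}$.
\end{assumption}

Objects of $\acat^{\varphi}$ are called \emph{pure of phase $\varphi$}. There are no non-zero maps between pure objects of different phases, and every injective is a finite sum of pure injectives.

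\begin{defin}
\label{defin:adapted}
An \emph{adapted homology theory} on a stable $\infty$-category $\ccat$ is an additive functor $H \colon \ccat \to \acat$ with a natural isomorphism $H(\Sigma X) \cong (HX)[1]$, such that
\begin{enumerate}
\item $H$ sends cofibre sequences to sequences which are exact in the middle, and
\item every injective $I \in \acat$ has a \emph{lift}: an object $I_{\ccat} \in \ccat$ with an isomorphism $H(I_{\ccat}) \cong I$ for which $H \colon [X, I_{\ccat}] \to \Hom(HX, I)$ is bijective for all $X$.
\end{enumerate}
It is \emph{conservative} if it reflects equivalences.
\end{defin}

We choose the lifts once and for all. For $J$ injective and $j \geq 0$, the definition gives an isomorphism
\begin{equation}
\label{eq:homotopy}
\pi_{j}\map(X, J_{\ccat}) \cong \Hom((HX)[j], J),
\end{equation}
natural in $X$. We call a cofibre sequence \emph{$H$-exact} if $H$ takes it to a short exact sequence. By the long exact sequence, it suffices that the first map becomes a monomorphism, or that the second becomes an epimorphism. By the \emph{dimension} of $Y \in \ccat$ we mean the injective dimension of $HY$, where the zero object has dimension zero.

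\begin{lemma}
\label{lemma:resolution}
Let $H$ be conservative and adapted, and let $Y \in \ccat$ have finite dimension $e$.
\begin{enumerate}
\item If $e = 0$, then $Y$ is a finite sum of lifts of non-zero pure injectives.
\item If $e > 0$, then there is an $H$-exact cofibre sequence $Y \to Y_{0} \to Y_{1}$ in which $Y_{0}$ has dimension $0$ and $Y_{1}$ has dimension $e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a monomorphism from $HY$ to a finite sum of non-zero pure injectives, taking an isomorphism if $e = 0$. It is induced by a map $Y \to Y_{0}$ to the sum of their lifts. If $e = 0$, this is an equivalence by conservativity. Otherwise, let $Y_{1}$ be its cofibre.
\end{proof}

For the rest of the section, let $E = E(n)$ be Johnson--Wilson theory and put $q = 2p-2$. As $E_{*}$ and $E_{*}E$ are concentrated in degrees divisible by $q$, sorting the degrees of a comodule by their residue modulo $q$ shows that $\ComodE$ satisfies \textbf{Assumption \ref{assumption:split}}. Here, $M[1]_{t} = M_{t-1}$.

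\begin{lemma}
\label{lemma:topological}
The functor $E_{*} \colon \spectra_{E} \to \ComodE$ is a conservative, adapted homology theory.
\end{lemma}

\begin{proof}
Only the existence of lifts needs an argument. Let $G$ be a divisible graded abelian group, and let $B$ be the spectrum representing $X \mapsto \Hom(\pi_{*}X, G)$. The function spectrum $Z = F(E, B)$ is a homotopy $E$-module, so it is $E$-local and $E_{*}Z$ is the extended comodule on $Q = \pi_{*}Z = \Hom_{\mathbb{Z}}(E_{*}, G)$. The composite
\[
[X, Z] \to \Hom_{E_{*}E}(E_{*}X, E_{*}Z) \cong \Hom_{E_{*}}(E_{*}X, Q) \cong \Hom_{\mathbb{Z}}(E_{*}X, G)
\]
is the bijection coming from $[X, Z] \cong [E \wedge X, B]$. Hence, $Z$ is a lift of $E_{*}Z$.

Embedding an injective comodule $I$ into such a group $G$ yields an embedding of comodules $I \to E_{*}Z$, so that $I$ is the image of an idempotent of $E_{*}Z$. This comes from an idempotent in $[Z, Z]$, and the corresponding summand of $Z$ is a lift of $I$.
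\end{proof}

A \emph{differential comodule} is a comodule $M$ with a map $\partial \colon M \to M[1]$ of square zero. As for ordinary chain complexes, inverting the quasi-isomorphisms gives a stable $\infty$-category $\dcat(E_{*}E)$, in which suspension is $(M, \partial) \mapsto (M[1], -\partial)$ and cofibres are mapping cones. Its homotopy category is the Verdier quotient of the chain homotopy category by the acyclic objects. A model structure presenting it is constructed in \cite{BR11}.

\begin{lemma}
\label{lemma:algebraic}
Homology $H \colon \dcat(E_{*}E) \to \ComodE$ is a conservative, adapted homology theory.
\end{lemma}

\begin{proof}
Again, we only have to produce lifts. If $I$ is injective, then $\Hom(-, I)$ is exact, so the group of chain homotopy classes of maps $(M, \partial) \to (I, 0)$ is $\Hom(H(M, \partial), I)$. This vanishes when $(M, \partial)$ is acyclic, so maps into $(I, 0)$ are unchanged in the Verdier quotient. Thus, $(I, 0)$ is a lift of $I$.
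\end{proof}

\section{The truncated endomorphism ring}
\label{section:ring}

In this section we attach a ring spectrum with several objects to an adapted homology theory, and show that it depends on $\acat$ alone. It is convenient to describe such rings as algebras of matrices.

Let $S$ be the set of non-zero pure injectives of $\acat$. Let $\vcat = \spectra^{S}$, and write $e_{I} \in \vcat$ for the vector with the sphere at $I$ and zero elsewhere. The $\infty$-category $\Mat$ of colimit-preserving endofunctors of $\vcat$ is monoidal under composition and acts on $\vcat$. Taking the entries $F(I, J) = (Fe_{I})(J)$ identifies it with $\spectra^{S \times S}$. The unit is the identity matrix, and
\[
(GF)(I, K) \simeq \bigoplus_{J \in S} G(J, K) \otimes F(I, J), \qquad (Fv)(J) \simeq \bigoplus_{I \in S} F(I, J) \otimes v(I).
\]
If $R$ is an associative algebra in $\Mat$, we write $\Mod_{R}$ for the $\infty$-category of left $R$-modules in $\vcat$. It is stable, cofibre sequences are detected entrywise, and the free modules satisfy $\Map_{R}(Re_{I}, M) \simeq \Omega^{\infty}M(I)$ \cite[\S\S 4.2.3--4.2.4]{HA}.

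Let $L = \tau_{\leq q-1}\tau_{\geq 0}$, applied to each entry of a matrix or vector. The unit is entrywise connective, and the two products above preserve this property. For a $t$-structure compatible with products in this sense, the connective cover and the truncations of connective objects are lax monoidal \cite[2.2.1.3, 2.2.1.10]{HA}; we apply this to the operad for left modules. Hence, $L$ takes an algebra $R$ to an algebra $LR$ and defines a functor $\Mod_{R} \to \Mod_{LR}$. Products of homotopy classes are unchanged in degrees $0, \ldots, q-1$.

\begin{construction}
\label{construction:ring}
Let $H \colon \ccat \to \acat$ be an adapted homology theory. Evaluation of exact functors at the lifts defines
\[
U \colon \Fun^{ex}(\ccat, \spectra) \to \vcat, \qquad (UF)(J) = F(J_{\ccat}).
\]
This functor preserves colimits, and by the Yoneda lemma it has a left adjoint which sends $e_{I}$ to $\map(I_{\ccat}, -)$. The monad of the adjunction is therefore an algebra $\End_{\ccat}$ in $\Mat$, with entries $\map(I_{\ccat}, J_{\ccat})$ and multiplication given by composition. As with any right adjoint, $U$ lifts to modules over its monad \cite[\S 4.7.3]{HA}.

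We define the \emph{truncated endomorphism ring} to be $R_{\ccat} = L\End_{\ccat}$. Composing $X \mapsto \map(X, -)$ with $U$ and $L$ gives the \emph{truncated Yoneda functor}
\[
T_{\ccat} \colon \ccat^{op} \to \Mod_{R_{\ccat}}, \qquad (T_{\ccat}X)(J) = \tau_{\leq q-1}\tau_{\geq 0}\map(X, J_{\ccat}).
\]
\end{construction}

For $I, J \in S$, let $\delta(I, J) \in \{0, \ldots, q-1\}$ represent the phase of $J$ minus the phase of $I$. A non-negative integer is at least as large as its remainder modulo $q$, so
\begin{equation}
\label{eq:triangle}
\delta(I, I) = 0, \qquad \delta(I, K) \leq \delta(I, J) + \delta(J, K).
\end{equation}

\begin{defin}
A matrix $F$ is \emph{thin} if the homotopy of each entry $F(I, J)$ is concentrated in degree $\delta(I, J)$.
\end{defin}

\begin{lemma}
\label{lemma:rigidity}
Let $R$ and $R'$ be algebras in $\Mat$ whose underlying matrices are thin. Then any family of isomorphisms $\pi_{*}R(I, J) \cong \pi_{*}R'(I, J)$ which preserves units and products is induced by an equivalence of algebras $R \simeq R'$.
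\end{lemma}

\begin{proof}
Let $F_{1}, \ldots, F_{r}$ and $G$ be thin, where $r \geq 0$, and put $F = F_{r} \cdots F_{1}$. By \eqref{eq:triangle}, the spectrum $F(I, K)$ is $\delta(I, K)$-connective. Since $G(I, K)$ is $\delta(I, K)$-truncated, the space of maps from $F$ to $G$ is discrete:
\begin{equation}
\label{eq:discrete}
\Map(F, G) \simeq \prod_{I, K} \Hom\big(\pi_{\delta(I, K)}F(I, K), \pi_{\delta(I, K)}G(I, K)\big).
\end{equation}
In other words, the full planar suboperad of $\Mat$ spanned by the thin matrices is an ordinary coloured operad. Consequently, a map of thin algebras is the same as a homotopy class of maps of matrices which preserves the unit and the multiplication up to homotopy.

By the case $r = 1$ of \eqref{eq:discrete}, the given isomorphisms come from an equivalence of matrices $f \colon R \to R'$. By the case $r = 0$, it preserves the unit. Finally, $\pi_{\delta(I, K)}(RR)(I, K)$ is the sum of the groups $\pi_{\delta(J, K)}R(J, K) \otimes \pi_{\delta(I, J)}R(I, J)$ over those $J$ for which \eqref{eq:triangle} is an equality. The case $r = 2$ thus shows that $f$ preserves the multiplication.
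\end{proof}

\begin{prop}
\label{prop:same_ring}
If $\ccat$ and $\dcat$ carry adapted homology theories with values in $\acat$, then $R_{\ccat} \simeq R_{\dcat}$ as algebras in $\Mat$.
\end{prop}

\begin{proof}
By \eqref{eq:homotopy}, we have $\pi_{j}R_{\ccat}(I, J) \cong \Hom(I[j], J)$ for $0 \leq j < q$. Unless $j = \delta(I, J)$, the objects $I[j]$ and $J$ have different phases and this group vanishes, so $R_{\ccat}$ is thin. The units correspond to identity maps. The product of $g \colon \Sigma^{i}J_{\ccat} \to K_{\ccat}$ and $f \colon \Sigma^{j}I_{\ccat} \to J_{\ccat}$, for $i+j < q$, is $g \circ \Sigma^{i}f$, and by naturality of $H\Sigma \cong [1]H$ it corresponds to $Hg \circ (Hf)[i]$. This description makes no reference to $\ccat$, so \textbf{Lemma \ref{lemma:rigidity}} applies.
\end{proof}

\section{The truncated Yoneda functor}
\label{section:yoneda}

In this section we prove \textbf{Theorem \ref{thm:intro_comparison}}, by two inductions on dimension. Let $H \colon \ccat \to \acat$ be a conservative, adapted homology theory, and abbreviate $R = R_{\ccat}$ and $T = T_{\ccat}$.

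\begin{lemma}
\label{lemma:exact}
If $Y \to Y_{0} \to Y_{1}$ is $H$-exact, then $TY_{1} \to TY_{0} \to TY$ is a cofibre sequence. In particular, $T$ preserves finite direct sums.
\end{lemma}

\begin{proof}
Clearly $T0 \simeq 0$. Let $J \in S$. As $\Hom((-)[j], J)$ is exact, \eqref{eq:homotopy} shows that
\[
0 \to \pi_{j}(TY_{1})(J) \to \pi_{j}(TY_{0})(J) \to \pi_{j}(TY)(J) \to 0
\]
is exact for $0 \leq j < q$, and in all other degrees the three groups vanish. Hence, the map from the cofibre of $TY_{1} \to TY_{0}$ to $TY$ is an isomorphism on homotopy groups.
\end{proof}

\begin{lemma}
\label{lemma:free}
If $I \in S$, then $T(I_{\ccat}) \simeq Re_{I}$. Moreover, for any $X \in \ccat$ the map $\Map(X, I_{\ccat}) \to \Map_{R}(T(I_{\ccat}), TX)$ exhibits its target as the $(q-1)$-truncation of its source.
\end{lemma}

\begin{proof}
The identity of $I_{\ccat}$ is a class in $\pi_{0}T(I_{\ccat})(I)$ and so defines a map $Re_{I} \to T(I_{\ccat})$. At $J \in S$, both sides are $L\map(I_{\ccat}, J_{\ccat})$, and the effect on homotopy groups is composition with the identity, so the map is an equivalence. It follows that
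\[
\Map_{R}(T(I_{\ccat}), TX) \simeq \Omega^{\infty}(TX)(I) \simeq \tau_{\leq q-1}\Map(X, I_{\ccat}).
\]
Under this identification, the map in the statement is natural in $X$ and preserves the class of the identity of $I_{\ccat}$. By the Yoneda lemma, it is the truncation map.
\end{proof}

\begin{prop}
\label{prop:faithful}
If $Y \in \ccat$ has dimension $e < q$, then for all $X \in \ccat$ the map
\[
\Map(X, Y) \to \Map_{R}(TY, TX)
\]
induces an equivalence on $(q-e-1)$-truncations.
\end{prop}

\begin{proof}
As $T$ preserves finite sums, this is a map of grouplike $H$-spaces. It is therefore enough to show that it is bijective on $\pi_{j}$, based at zero, for $0 \leq j < q-e$. For $e = 0$, this follows from \textbf{Lemma \ref{lemma:resolution}} and \textbf{Lemma \ref{lemma:free}}.

For $e > 0$, choose $Y \to Y_{0} \to Y_{1}$ as in \textbf{Lemma \ref{lemma:resolution}}. By \textbf{Lemma \ref{lemma:exact}}, $T$ induces a map of fibre sequences
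\[
\begin{array}{ccccc}
\Map(X, Y) & \longrightarrow & \Map(X, Y_{0}) & \longrightarrow & \Map(X, Y_{1}) \\[2pt]
\downarrow & & \downarrow & & \downarrow \\[2pt]
\Map_{R}(TY, TX) & \longrightarrow & \Map_{R}(TY_{0}, TX) & \longrightarrow & \Map_{R}(TY_{1}, TX).
\end{array}
\]
Let $0 \leq j < q-e$. By induction, the middle and right vertical maps are bijective on both $\pi_{j}$ and $\pi_{j+1}$. By the five lemma, the left one is bijective on $\pi_{j}$.
\end{proof}

Now suppose that $\dcat$ also carries a conservative, adapted homology theory with values in $\acat$. We use \textbf{Proposition \ref{prop:same_ring}} to regard both $T_{\ccat}$ and $T_{\dcat}$ as functors into $\Mod_{R}$. Restriction along an equivalence of algebras preserves the free modules $Re_{I}$ and the underlying objects of $\vcat$, so the results above hold for both functors.

\begin{prop}
\label{prop:image}
If every object of $\acat$ has injective dimension less than $q$, then $T_{\ccat}$ and $T_{\dcat}$ have the same essential image.
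\end{prop}

\begin{proof}
By symmetry, it suffices to show that $T_{\ccat}Y$ is in the image of $T_{\dcat}$ for each $Y \in \ccat$. We induct on the dimension $e$ of $Y$. If $e = 0$, then $T_{\ccat}Y$ is a finite sum of modules $Re_{I} \simeq T_{\dcat}(I_{\dcat})$, and we are done.

If $e > 0$, choose $Y \to Y_{0} \to Y_{1}$ as in \textbf{Lemma \ref{lemma:resolution}}. By induction, $T_{\ccat}Y_{i} \simeq T_{\dcat}Z_{i}$ for some $Z_{0}, Z_{1} \in \dcat$. The map $T_{\ccat}Y_{1} \to T_{\ccat}Y_{0}$ has cofibre $T_{\ccat}Y$ and is entrywise injective on $\pi_{0}$, by \textbf{Lemma \ref{lemma:exact}} and its proof. By \textbf{Proposition \ref{prop:faithful}} for $\dcat$, it can be identified with $T_{\dcat}g$ for some $g \colon Z_{0} \to Z_{1}$.

In view of \eqref{eq:homotopy}, injectivity on $\pi_{0}$ says that $\Hom(HZ_{1}, J) \to \Hom(HZ_{0}, J)$ is injective for all $J \in S$. So the cokernel of $Hg$ has no non-zero map to a pure injective, and hence is zero. This means that $\fib(g) \to Z_{0} \to Z_{1}$ is $H$-exact, and \textbf{Lemma \ref{lemma:exact}} gives $T_{\dcat}\fib(g) \simeq \cofib(T_{\dcat}g) \simeq T_{\ccat}Y$.
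\end{proof}

\begin{thm}
\label{thm:comparison}
Suppose that $\acat$ satisfies \textbf{Assumption \ref{assumption:split}} and that all of its objects have injective dimension at most $d < q$. If $\ccat$ and $\dcat$ carry conservative, adapted homology theories with values in $\acat$, then $h_{k}\ccat \simeq h_{k}\dcat$ for $1 \leq k \leq q-d$.
\end{thm}

\begin{proof}
Let $\mcat \subseteq \Mod_{R}$ be the full subcategory given by the common essential image of \textbf{Proposition \ref{prop:image}}. By \textbf{Proposition \ref{prop:faithful}}, the essentially surjective functors
\[
h_{k}\ccat \longrightarrow h_{k}\mcat^{op} \longleftarrow h_{k}\dcat
\]
induced by $T_{\ccat}$ and $T_{\dcat}$ are fully faithful.
\end{proof}

\section{The $E$-local homotopy category}

In this section we deduce the main result. The last ingredient is the bound on the injective dimension of comodules, which we prove in the appendix.

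\begin{thm}
\label{thm:main}
Let $E$ be a $p$-local Landweber exact homology theory of height $n$. If $k \geq 1$ and $2p-2 \geq n^{2}+n+k$, then $h_{k}\spectra_{E} \simeq h_{k}\dcat(E_{*}E)$.
\end{thm}

\begin{proof}
Hovey and Strickland show that $E_{*} \otimes_{BP_{*}} -$ exhibits $\ComodE$ as a localization of the category of graded $BP_{*}BP$-comodules, and that this localization depends only on the height \cite[Theorems A and C]{HS05}. It follows that the class of $E$-acyclic spectra, and the category $\ComodE$ together with its shift, depend only on $p$ and $n$. We may thus assume that $E = E(n)$.

Put $q = 2p-2$ and $d = n^{2}+n$. Since $q > d \geq 2n$, we have $p > n+1$, so every comodule has injective dimension at most $d$ by \textbf{Theorem \ref{thm:dimension}}. By \textbf{Lemma \ref{lemma:topological}} and \textbf{Lemma \ref{lemma:algebraic}}, we can apply \textbf{Theorem \ref{thm:comparison}} to $\spectra_{E}$ and $\dcat(E_{*}E)$.
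\end{proof}

\begin{rem}
The equivalence commutes with homology. Indeed, by \eqref{eq:homotopy} the $\pi_{0}R$-module $\pi_{0}TX$ is the functor $\Hom(HX, -)$ on pure injectives, and the equivalence of \textbf{Proposition \ref{prop:same_ring}} respects this description. Every object of $\acat$ is the kernel of a map between finite sums of pure injectives, so the assignment $M \mapsto \Hom(M, -)$ is fully faithful.
\end{rem}

\appendix

\section{The injective dimension of comodules}

In this appendix we prove the known bound on the injective dimension of $\ComodE$, see \cite{Fra96} and \cite[\S 2]{Pst21}, so that the note is independent of those sources. Let $E = E(n)$ and $\Gamma = E_{*}E$, and assume that $p > n+1$. We take $\Ext$ in comodules and in all internal degrees at once, and we suppress shifts.

The functor $\Ext^{s}(E_{*}, -)$ is computed by the cobar complex, so it preserves filtered colimits and vanishes on extended comodules for $s > 0$ \cite[Appendix A1]{Rav86}. Since $E_{*}$ is noetherian and $\Gamma$ is flat, every comodule is the union of its finitely generated subcomodules. We need two further classical results.

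\begin{enumerate}
\item[(L)] \emph{Landweber filtration} \cite[Theorem D]{HS05}. A finitely generated comodule has a finite filtration whose quotients are of the form $E_{*}/I_{j}$ with $0 \leq j \leq n$.
\item[(M)] \emph{Morava vanishing.} If $0 \leq j \leq n$, then $\Ext^{s}(E_{*}, v_{j}^{-1}E_{*}/I_{j}) = 0$ for $s > j^{2}$.
\end{enumerate}

For $j \geq 1$, the group in (M) agrees with its analogue over $BP_{*}BP$ by the Hovey--Sadofsky change of rings theorem, see \cite{HS99} or \cite[Theorem F]{Hov02}. The latter group vanishes because $p-1$ does not divide $j$ \cite[6.1.1, 6.2.10]{Rav86}. For $j = 0$, the rational sphere is a retract of $E_{\mathbb{Q}}$, so that $p^{-1}E_{*}$ is a retract of an extended comodule.

The first step is the chromatic induction used in \cite[5.1]{HS99}.

\begin{lemma}
\label{lemma:torsion}
Let $0 \leq j \leq n$. If every element of a comodule $N$ is killed by a power of $I_{j}$, then $\Ext^{s}(E_{*}, N) = 0$ for $s > n^{2}+n-j$.
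\end{lemma}

\begin{proof}
We use downward induction on $j$. By passing to filtered colimits and applying (L), we can assume that $N = E_{*}/I_{i}$, where necessarily $i \geq j$. The case $i > j$ is covered by the inductive hypothesis. For $i = j$, consider
\[
0 \to E_{*}/I_{j} \to v_{j}^{-1}E_{*}/I_{j} \to N' \to 0.
\]
If $j = n$, then $N' = 0$; otherwise, its elements are killed by powers of $I_{j+1}$. Either way, $\Ext^{s-1}(E_{*}, N') = 0$ for $s > n^{2}+n-j$. Since $n^{2}+n-j \geq j^{2}$, the claim follows from (M) and the long exact sequence.
\end{proof}

\begin{thm}
\label{thm:dimension}
If $p > n+1$, then every $E_{*}E$-comodule $N$ has injective dimension at most $n^{2}+n$.
\end{thm}

\begin{proof}
By Baer's criterion, a comodule $K$ is injective if $\Ext^{1}(M, K) = 0$ for all finitely generated $M$. By dimension shifting and (L), it is thus enough to show that $\Ext^{s}(E_{*}/I_{j}, N) = 0$ for $s > n^{2}+n$ and $0 \leq j \leq n$.

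Choose an injective resolution $J^{\bullet}$ of $N$ with $J^{t} = \Gamma \otimes_{E_{*}} Q^{t}$, where $Q^{t}$ is an injective $E_{*}$-module. Let a subscript $j$ denote the submodule of elements killed by $I_{j}$. As $I_{j}$ is invariant and finitely generated and $\Gamma$ is flat, $J^{t}_{j} = \Gamma \otimes_{E_{*}} Q^{t}_{j}$ is again an extended comodule.

For $j < n$, multiplication by $v_{j}$ is injective on $E_{*}/I_{j}$, and so it is surjective on $Q^{t}_{j} = \Hom_{E_{*}}(E_{*}/I_{j}, Q^{t})$. Since $v_{j}$ is invariant modulo $I_{j}$, we get short exact sequences of complexes
\[
0 \to J^{\bullet}_{j+1} \to J^{\bullet}_{j} \xrightarrow{v_{j}} J^{\bullet}_{j} \to 0.
\]
Starting from $J^{\bullet}_{0} = J^{\bullet}$, we deduce inductively that $J^{\bullet}_{j}$ has no cohomology above degree $j$. Hence, $J^{j}_{j} \to J^{j+1}_{j} \to \cdots$ is a resolution by extended comodules of a comodule $Z$ which is killed by $I_{j}$. For $s > j$, it follows that
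\[
\Ext^{s}(E_{*}/I_{j}, N) \cong H^{s}\Hom_{\Gamma}(E_{*}, J^{\bullet}_{j}) \cong \Ext^{s-j}(E_{*}, Z).
\]
By \textbf{Lemma \ref{lemma:torsion}}, the last group vanishes when $s > n^{2}+n$.
\end{proof}

\begin{thebibliography}{BSS20}

\bibitem[Bar23]{Bar23}
S.~Barkan, \emph{Chromatic homotopy is monoidally algebraic at large primes}, arXiv:2304.14457 (2023).

\bibitem[BR11]{BR11}
D.~Barnes and C.~Roitzheim, \emph{Monoidality of Franke's exotic model}, Adv. Math. \textbf{228} (2011), 3223--3248.

\bibitem[BSS20]{BSS20}
T.~Barthel, T.~Schlank and N.~Stapleton, \emph{Chromatic homotopy theory is asymptotically algebraic}, Invent. Math. \textbf{220} (2020), 737--845.

\bibitem[Bou85]{Bou85}
A.~K. Bousfield, \emph{On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

\bibitem[CH22]{CH22}
J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. \textbf{15} (2022); corrected version arXiv:1806.03006.

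\bibitem[Dev97]{Dev97}
E.~S. Devinatz, \emph{Morava modules and Brown--Comenetz duality}, Amer. J. Math. \textbf{119} (1997), 741--770.

\bibitem[Fra96]{Fra96}
J.~Franke, \emph{Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, preprint (1996).

\bibitem[Hov02]{Hov02}
M.~Hovey, \emph{Morita theory for Hopf algebroids and presheaves of groupoids}, Amer. J. Math. \textbf{124} (2002), 1289--1318.

\bibitem[HS99]{HS99}
M.~Hovey and H.~Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. (2) \textbf{60} (1999), 284--302.

\bibitem[HS05]{HS05}
M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. \textbf{192} (2005), 427--456.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

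\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Pat12]{Pat12}
I.~Patchkoria, \emph{On the algebraic classification of module spectra}, Algebr. Geom. Topol. \textbf{12} (2012), 2329--2388.

\bibitem[PP21]{PP21}
I.~Patchkoria and P.~Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669 (2021).

\bibitem[Pst21]{Pst21}
P.~Pstr\k{a}gowski, \emph{Chromatic homotopy theory is algebraic when $p > n^{2}+n+1$}, Adv. Math. \textbf{391} (2021); first posted on arXiv in October 2018.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Pure and Applied Mathematics, vol.~121, Academic Press, 1986.

\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\end{thebibliography}

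\end{document}
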